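\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{theoreme}[theorem]{Th\'eor\`eme}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\half}{\frac12}

\begin{document}

\title{Invertibility of Adapted Perturbations of Identity on Wiener Space
as a Local Minimum of the Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} {\small Let $(W,H,\mu)$ be the classical Wiener space. We prove
that an adapted perturbation of identity $U=I_W+u$ of finite energy has an
adapted inverse if and only if it is a \emph{local} minimum of the energy among
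the adapted perturbations with the same law. We also give criteria which need
neither finite energy nor the Girsanov identity. The main step solves the
realization problem of Feyel, \"Ust\"unel and Zakai: every probability
$\nu\ll\mu$ is exactly the law of an adapted perturbation of identity, and
$$
H(\nu|\mu)=\inf\Big\{\half\int_W|u|_H^2\,d\mu:\ u\mbox{ adapted},\
(I_W+u)\mu=\nu\Big\},
$$
even when the stochastic differential equation associated with $\nu$ has no
strong solution.}

\vspace{0.5cm}
\noindent
{\small\bf L'inversibilit\'e des perturbations d'identit\'e adapt\'ees sur
l'espace de Wiener comme minimum local de l'\'energie}

\medskip\noindent
{\bf R\'esum\'e:} {\small Une perturbation d'identit\'e adapt\'ee d'\'energie
finie admet un inverse adapt\'e si et seulement si elle minimise localement
l'\'energie parmi celles de m\^eme loi. Nous donnons aussi des crit\`eres sans
hypoth\`ese d'int\'egrabilit\'e. Le point essentiel est que toute probabilit\'e
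absolument continue par rapport \`a la mesure de Wiener est la loi d'une
perturbation d'identit\'e adapt\'ee, d'\'energie arbitrairement proche de son
entropie relative.}

\section{Version fran\c{c}aise abr\'eg\'ee}

Sur l'espace de Wiener classique $(W,H,\mu)$, appelons \emph{translation} toute
application $U=I_W+u$, o\`u $u$ est \`a valeurs dans $H$ et de d\'eriv\'ee
adapt\'ee. Son \'energie est $K(u)=\half E[|u|_H^2]$, et $\rho(u)$ d\'esigne
l'exponentielle de Girsanov. Nous dirons que $U$ est \emph{causalement
inversible} si elle admet un inverse \`a gauche adapt\'e.

\begin{theoreme}
Toute probabilit\'e $\nu=L\mu$ est la loi d'une translation, et $H(\nu|\mu)$ est
la borne inf\'erieure des \'energies des translations de loi $\nu$. Si $U$ est
l'une d'elles et si $0<\alpha<1$, il y a \'equivalence entre:
\begin{enumerate}
\item $U$ est causalement inversible;
\item $U$ a un inverse \`a gauche mesurable et $E[\rho(-u)]=\mu(L>0)$;
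\item $E[\rho(-u)^\alpha]=E[L^{1-\alpha}]$;
\item $U$ maximise $E[\rho(-u)^\alpha]$ parmi les translations de loi $\nu$.
\end{enumerate}
Lorsque $K(u)<\infty$, ces conditions \'equivalent aussi \`a chacune des
suivantes:
\begin{enumerate}
\setcounter{enumi}{4}
\item $K(u)=H(\nu|\mu)$;
\item $U$ est un minimum local de $K$, pour la norme de $L^2(\mu,H)$, parmi les
translations de loi $\nu$.
\end{enumerate}
\end{theoreme}

Le crit\`ere (5) est d\^u \`a \"Ust\"unel \cite{U08,U09}; voir \cite{L12,U14}
pour le cas o\`u l'identit\'e de Girsanov n'est pas suppos\'ee. L'essentiel de
ce qui suit concerne la premi\`ere assertion et les crit\`eres (4) et (6).

\section{Main results}

Let $W=C_0([0,1],\mathbb R^d)$, with Wiener measure $\mu$, Cameron--Martin space
$H$ and coordinate process $(W_t)$. We write $(\calB_t)$ for the canonical
filtration, $(\calF_t)$ for its $\mu$-completion and $E$ for the expectation
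under $\mu$. For a probability $\nu\ll\mu$, let $L^0_a(\nu,H)$ be the space of
$\nu$-classes of $H$-valued random variables $c$ whose derivative $\dot c$ is
adapted. We always take $(\calB_t)$-predictable versions of $\dot c$. For an
interval $A$, we write $c_A$ for the primitive of $1_A\dot c$.

A \emph{shift} is a map $U=I_W+u$ with $u\in L^0_a(\mu,H)$. We put
$$
K(u)=\half E[|u|_H^2],\qquad
\rho(u)=\exp\Big(\int_0^1\dot u_s\cdot dW_s-\half|u|_H^2\Big),
$$
and we denote by $(\calU_t)$ the completed filtration generated by $U$. The
shift is \emph{causally invertible} if it has an adapted almost sure left
inverse, that is, if $\calU_t=\calF_t$ for all $t$.

\"Ust\"unel \cite{U08,U09} proved that a shift with $K(u)<\infty$ and
$E[\rho(-u)]=1$ is invertible exactly when $K(u)=H(U\mu|\mu)$. The second
hypothesis was removed in \cite{L12,U14}; the remark at the end of this note
shows that invertibility must then be understood in the causal sense. The
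entropy is known to be the least energy among \emph{weak} realizations of a law,
in which the drift may use more information than the driving Brownian motion
(cf.\ \cite{F85,Leh,L18}). For shifts, the formula of Bou\'e and Dupuis
\cite{BD} treats a penalized law, not a prescribed one. The problem of
describing the laws of shifts goes back to \cite[Section 2.7]{UZ}. It is stated
as open in \cite[Section 3]{FUZ} and studied again in \cite{U09}. These laws
were known to be dense in total variation \cite[Theorem 3.3]{FUZ}. We solve this
problem in Theorem \ref{real}, and then strengthen the invertibility criterion
in Theorem \ref{main}.

We use three classical facts (cf.\ \cite[Chapter 7]{LS} and \cite{F85,Leh,UZ}).
\begin{itemize}
\item[(F1)] For any shift and any Borel $f\ge0$, we have
$E[f\circ U\,\rho(-u)]\le E[f]$. In particular $U\mu\ll\mu$.
\item[(F2)] For any probability $\nu=L\mu$ there is a unique
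$b\in L^0_a(\nu,H)$, called the \emph{drift} of $\nu$, such that $V=I_W-b$ is a
$(\calB_t)$-Brownian motion under $\nu$. Moreover
$L=\exp(\int_0^1\dot b_s\cdot dW_s-\half|b|_H^2)$ $\nu$-a.s., and
$H(\nu|\mu)=\half E_\nu[|b|_H^2]$ in $[0,\infty]$.
\item[(F3)] If $K(u)<\infty$ and $b$ is the drift of $U\mu$, then
$\dot b_t\circ U=E[\dot u_t|\calU_t]$, $dt\times d\mu$-a.s. Thus $V\circ U$ is
the innovation process of $U$.
\end{itemize}

The first proposition gathers computations which are essentially those of
\cite{U09,L12,U14}.

\begin{proposition}\label{basic}
Let $U$ be a shift, let $b$ be the drift of $\nu=U\mu=L\mu$, and put
$a=u-b\circ U=V\circ U-I_W$. Then
\begin{gather}
L\circ U\,\rho(-u)=\rho(-a),\qquad E[\rho(-a)|\calU_1]\le1,\label{jac}\\
K(u)=H(\nu|\mu)+K(a)\quad\mbox{in }[0,\infty].\label{pyth}
\end{gather}
The shift $U$ is causally invertible if and only if $a=0$, and this holds if and
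only if $\rho(-a)=1$ a.s.
\end{proposition}

\begin{proof}
By (F2),
$$
\log L\circ U=\int_0^1\dot b_s\circ U\cdot dW_s+(b\circ U,u)_H-\half|b\circ U|_H^2,
$$
which gives the identity in (\ref{jac}). Applying (F1) to $fL$ we get
$E[f\circ U\,\rho(-a)]\le E[f\circ U]$, which is the inequality. If
$K(u)<\infty$, then $a$ and $b\circ U$ are orthogonal in $L^2(\mu,H)$ by (F3),
and (\ref{pyth}) follows from (F2). If $K(u)=\infty$, then one of $K(a)$ and
$K(b\circ U)$ is infinite, so (\ref{pyth}) still holds.

If $a=0$, then $V$ is an adapted left inverse. Conversely, $V\circ U$ is a
$(\calU_t)$-Brownian motion. Hence, if $\calU_t=\calF_t$ for all $t$, then $a$
is a continuous martingale of finite variation and vanishes. Finally, if
$\rho(-a)=1$, the exponential supermartingale of $-a$ has constant expectation.
It is then a martingale, identically equal to $1$, and $a=0$.
\end{proof}

We say that $c\in L^0_a(\nu,H)$ is \emph{delayed} if there is a Borel set
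$\Omega_0$ of full $\nu$-measure with the following property: whenever
$w,w'\in\Omega_0$ coincide on $[0,t]$, $0\le t<1$, the paths $c(w)$ and $c(w')$
coincide on $[0,t']$ for some $t'>t$. Here $t'$ may depend on $w,w'$ and $t$.
This notion depends on $\nu$ only through its null sets. It is preserved by
finite sums and by the operations $c\mapsto c_A$. We call $c$ \emph{simple} if
$\dot c=\sum_ic_i1_{(s_i,s_{i+1}]}$ for a finite deterministic subdivision and
bounded $\calB_{s_i}$-measurable $c_i$. Simple elements are delayed, with
$\Omega_0=W$.

\begin{proposition}\label{strong}
If the drift $c$ of a probability $\la\ll\mu$ is delayed, there is a causally
invertible shift $T$ with $T\mu=\la$ and $T=I_W+c\circ T$. If $\la'\sim\la$ has
a delayed drift $c'$ which a.s.\ coincides with $c$ on $[0,t]$, then the
corresponding shifts $T$ and $T'$ a.s.\ coincide on $[0,t]$.
\end{proposition}

\begin{proof}
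Put $G=I_W-c$. For $w,w'\in\Omega_0$ we have
\begin{equation}\label{inj}
G(w)=G(w')\mbox{ on }[0,t]\quad\Longrightarrow\quad w=w'\mbox{ on }[0,t].
\end{equation}
Indeed, let $[0,s]$ be the largest interval on which $w=w'$. If $s<t$, then
$c(w)=c(w')$, and hence $w=w'$, on a longer interval, which is a contradiction.

Thus $G$ is injective on $\Omega_0$, and by the Lusin--Souslin theorem it has a
Borel inverse $T$ on the Borel set $G(\Omega_0)$. Since $G\la=\mu$, this set has
full $\mu$-measure, $T\mu=\la$ and $T=I_W+c\circ T$. Under $\la$, the increments
of $G$ after time $s$ are independent of $\calB_s$. So, for bounded Borel
$\phi$,
$$
\phi(W_s)=E_\la[\phi(W_s)|G]=E_\la[\phi(W_s)|G_r,\,r\le s].
$$
Hence $T$ is adapted, and $G$ is an adapted left inverse of $T$. For the last
assertion, $T(w)$ and $T'(w)$ a.s.\ belong to $\Omega_0$, and
$G(T(w))=w=G(T'(w))$ on $[0,t]$. It remains to apply (\ref{inj}).
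\end{proof}

Fix $\nu\ll\mu$, with drift $b$ and $V=I_W-b$. For $\ga\in L^0_a(\nu,H)$ put
$$
N_t(\ga)=\exp\Big(\int_0^t\dot\ga_s\cdot dV_s-\half\int_0^t|\dot\ga_s|^2ds\Big).
$$
If $N(\ga)$ is bounded, the Girsanov theorem shows that $N_1(\ga)\nu$ is a
probability equivalent to $\nu$, with drift $b+\ga$. The next result makes any
drift delayed by a correction which is small uniformly in $w$.

\begin{proposition}\label{unif}
For every $\delta>0$ there are $\ga\in L^0_a(\nu,H)$ and a continuous increasing
function $g:[0,1]\to[0,\delta]$ with $g(0)=0$, such that $b+\ga$ is delayed and,
$\nu$-a.s.\ for all $t$,
$$
|\log N_t(\ga)|\le g(t),\qquad|\ga_{(0,t]}|_H\le g(t).
$$
\end{proposition}

\begin{proof}
Take simple $c^n$ with $|c^n-b|_H\to0$ in $\nu$-probability, and set
$$
Y^n_t=\sup_{s\le t}|\log N_s(c^n-b)|+|(c^n-b)_{(0,t]}|_H .
$$
Then $Y^n_1\to0$ in probability. Passing to a subsequence, we may assume that
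$\nu(Y^n_1>4^{-n})\le2^{-n}$. The series $Y=\sum_{n\ge1}2^nY^n$ then converges
uniformly a.s. Its sum is continuous, nondecreasing and adapted, and $Y_0=0$.

Choose $1=r_0>r_1>\cdots\to0$ with $\nu(Y_{r_k}>4^{-k})\le2^{-k}$, and let $g$
interpolate linearly the values $g(r_k)=\delta2^{-k}$, with $g(0)=0$. By the
Borel--Cantelli lemma, $Y_t/g(t)\to0$ a.s.\ as $t\to0$. Therefore
$$
Z_t=\sup_{0<s\le t}4Y_s/g(s),\qquad Z_0=0,
$$
is a finite, continuous, nondecreasing, adapted process. Define $c$ by
$$
\dot c_t=\dot c^{\,n}_t\quad\mbox{when }n-1\le Z_t<n,
$$
and put $\ga=c-b$. Almost every path uses only finitely many $c^n$, so
$c\in L^0_a(\nu,H)$.

Let $\tau_n=1\wedge\inf\{t:Z_t\ge n\}$ for $n\ge0$. Then $\dot c=\dot c^{\,n}$
on $[\tau_{n-1},\tau_n)$, and
$$
Y^n_{t\wedge\tau_n}\le2^{-n}Y_{t\wedge\tau_n}\le n2^{-n}g(t)/4 .
$$
Summing the contributions of these intervals, we bound both $|\log N_t(\ga)|$ and
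$|\ga_{(0,t]}|_H$ by $2\sum_nY^n_{t\wedge\tau_n}\le g(t)$.

It remains to see that $c$ is delayed. Let $\Omega_0$ be a Borel set of full
measure on which $Z$ has the path properties above, $c$ is given by the formula
above, and $Z_q$ equals a $\calB_q$-measurable function for each rational $q$.
If $w,w'\in\Omega_0$ coincide on $[0,t]$, $t<1$, then so do $Z(w)$ and $Z(w')$.
The integer part of $Z$ is right-continuous, so for both paths it keeps the same
value $n-1$ on some $[t,t']$ with $t'>t$. Since $c^1,\dots,c^n$ are delayed, we
get $c(w)=c(w')$ on $[0,t']$ after decreasing $t'$.
\end{proof}

Propositions \ref{strong} and \ref{unif} already give a causally invertible
shift $T$ such that
\begin{equation}\label{sandwich}
e^{-\delta}\nu\le T\mu\le e^{\delta}\nu .
\end{equation}
Because this approximation is uniform, its error can be cancelled by taking
mixtures. For $A=(s,t]$, let $\calM_A$ be the normed space of the
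$\nu$-martingales $X=\int_0^\cdot\dot h\cdot dV$ such that
$h=h_A\in L^0_a(\nu,H)$ and
$$
\|X\|=\Big\|\max\Big(\sup_{r\le1}|X_r|,\,|h|_H\Big)\Big\|_{L^\infty(\nu)}<\infty .
$$
If $\|X\|<1/2$, then $1+X=N(\ga^X)$, where $\dot\ga^X=\dot h/(1+X)$, and
$|\ga^X|_H\le2\|X\|$. We call such an $X$ \emph{good} if $b_A+\ga^X$ is delayed.

\begin{proposition}\label{mix}
If $X\in\calM_A$ and $\|X\|<r\le1/2$, then $X=\sum_{j\ge1}2^{-j}X^j$, where each
$X^j\in\calM_A$ is good and $\|X^j\|<r$.
\end{proposition}

\begin{proof}
We first show that the good elements are dense in the open ball of radius $1/2$.
Let $X$ be in this ball. Apply Proposition \ref{unif} to $(1+X_1)\nu$, whose
drift is $b+\ga^X$, and call $\kappa$ the resulting correction. Let $R$ be the
exponential of $\kappa_A$ with respect to the Brownian motion $V-\ga^X$ of that
measure. Then $|\log R|\le2\delta$ and $|\kappa_A|_H\le\delta$. Define $X'$ by
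$$
1+X'=(1+X)R=N(\ga^X+\kappa_A).
$$
Its integrand is $R\dot h+(1+X)R\,\dot\kappa_A$. Hence $X'\in\calM_A$, and
$\|X'-X\|\to0$ as $\delta\to0$. For small $\delta$ it is good, because
$b_A+\ga^X+\kappa_A=(b+\ga^X+\kappa)_A$ is delayed.

Now put $Q^0=X$. Given $Q^{j-1}$ of norm less than $r$, choose a good $X^j$ with
$\|X^j-Q^{j-1}\|<r-\|Q^{j-1}\|$, and put $Q^j=2Q^{j-1}-X^j$. Both $X^j$ and
$Q^j$ have norm less than $r$. Since $X=\sum_{j\le n}2^{-j}X^j+2^{-n}Q^n$, the
result follows.
\end{proof}

To choose a component of a mixture we need a random variable independent of the
driving noise, and a shift has to draw it from the Brownian path itself. We
obtain it from Tsirelson's drift \cite{T}. The first half of the proof below is
the classical analysis of his example (cf.\ \cite[Chapter IX, \S3]{RY}). A
passage from a weak to a strong solution in a related spirit, for a different
problem, is found in \cite{PS}.

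\begin{proposition}\label{extract}
Let $A=(s,t]$ and $\eta>0$. There are a shift $S=I_W+\sigma$ and a random
variable $\xi$ such that $\sigma$ and $\xi$ depend only on the increments of the
path in $A$, $\sigma=\sigma_A$, $|\dot\sigma|\le\eta$, $S\mu=\mu$, and $\xi$ is
uniform on $[0,1]$ and independent of $S$.
\end{proposition}

\begin{proof}
We work on the Wiener space of the increments in $A$. Take
$t=r_0>r_1>\cdots\to s$ and put $\Delta_n=r_{n-1}-r_n$. Let $w_n$ be the
increment of the first coordinate over $(r_n,r_{n-1}]$, and let $\theta_n$ be
the fractional part of $w_n/(\eta\Delta_n)$. Put $\dot z=\eta\theta_{n+1}e_1$ on
$(r_n,r_{n-1}]$ and $Y=I_W-z$. The corresponding increments $y_n$ of $Y$ satisfy
$$
\theta_n\equiv\theta_{n+1}+y_n/(\eta\Delta_n)\pmod1 .
$$
Under $Q=\rho(z)\mu$, the process $Y$ is a Brownian motion of the canonical
filtration. Hence, for any integer $m\ne0$,
$$
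|E_Q[e^{2\pi im\theta_n}]|\le e^{-2\pi^2/\eta^2}\,|E_Q[e^{2\pi im\theta_{n+1}}]|,
$$
and by iteration all these expectations vanish. Let $F$ be a bounded function of
the increments of $Y$ after $r_{n-1}$. These increments determine
$\theta_1-\theta_n$ modulo $1$ and are independent of $\theta_n$, so
$E_Q[Fe^{2\pi im\theta_1}]=0$. As $n$ is arbitrary, $\theta_1$ is uniform and
independent of $Y$ under $Q$.

Since $Q\sim\mu$, the conditional distribution function $\Phi(Y,\cdot)$ of
$\theta_1$ given $Y$ under $\mu$ is a.s.\ continuous. Therefore
$\xi=\Phi(Y,\theta_1)$ is uniform and independent of $Y$ under $\mu$. Let $S$ be
the innovation process of $Y$. It is a function of $Y$ and has law $\mu$. By
(F3), $\dot\sigma_r=E[\dot z_r|Y_q,\,q\le r]-\dot z_r$, whose norm is at most
$\eta$.
\end{proof}

Putting these propositions together, we can realize an arbitrary density.

\begin{theorem}\label{real}
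Let $\nu=L\mu$ be any probability absolutely continuous with respect to $\mu$,
let $b$ be its drift, and let $\eps>0$. There is a shift $U=I_W+u$ such that
$$
U\mu=\nu\qquad\mbox{and}\qquad|u-b\circ U|_H\le\eps\quad\mbox{a.s.}
$$
It satisfies $K(u)\le H(\nu|\mu)+\eps^2/2$ and $E[\rho(-u)]=\mu(L>0)$. In
particular it satisfies the Girsanov identity when $\nu\sim\mu$.
\end{theorem}

\begin{proof}
Put $\eta=\min(\eps/3,1)$.

\emph{Step 1: a mixture on each time block.} Let $\ga$ and $g$ be given by
Proposition \ref{unif}. For a sequence $1=t_0>t_1>\cdots\to0$ and $k\ge1$, put
$$
A_k=(t_k,t_{k-1}],\qquad X^{k,0}=N(\ga_{A_k})-1\in\calM_{A_k}.
$$
With $g_k=g(t_{k-1})$, we have $\|X^{k,0}\|\le\max(e^{2g_k}-1,\,g_ke^{2g_k})$.
We choose first $\delta$, and then $t_1,t_2,\dots$, so small that
$\|X^{k,0}\|<\eta4^{-k}$ for all $k\ge1$. Each $X^{k,0}$ is good, because
$(b+\ga)_{A_k}$ is delayed. Proposition \ref{mix}, applied to
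$-(2^k-1)X^{k,0}$, gives good elements $X^{k,i}\in\calM_{A_k}$, $i\ge1$, such
that
\begin{equation}\label{mean}
\sum_{i\ge0}p_k(i)X^{k,i}=0,\qquad\|X^{k,i}\|<\eta2^{-k}\quad(i\ge0),
\end{equation}
where $p_k(0)=1-2^{-k}$ and $p_k(i)=2^{-k-i}$ for $i\ge1$. Write
$\ga^{k,i}=\ga^{X^{k,i}}$.

\emph{Step 2: a mixture on $[0,1]$.} By the Borel--Cantelli lemma, the product
probability $p=\bigotimes_kp_k$ is carried by the countable set $\calJ$ of
sequences $j=(j_k)$ with finitely many nonzero terms. For $j\in\calJ$ put
$\ga^j=\sum_k\ga^{k,j_k}$. Then $|\ga^j|_H\le2\eta$, and
$N(\ga^j)=\prod_k(1+X^{k,j_k})$ is bounded. So $\nu^j=N_1(\ga^j)\nu$ is a
probability equivalent to $\nu$. If $j_k=0$ for all $k>n$, its drift is
$$
b+\ga^j=(b+\ga)_{(0,t_n]}+\sum_{k\le n}(b_{A_k}+\ga^{k,j_k}).
$$
This is a finite sum of delayed terms, hence it is delayed. For $\nu$-almost
every fixed $w$, the factors $1+X_1^{k,j_k}(w)$ are independent under $p$. By
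(\ref{mean}) they have mean $1$, and their product converges uniformly in $j$.
Consequently
\begin{equation}\label{dec}
\sum_{j\in\calJ}p(j)\,\nu^j=\nu .
\end{equation}
Let $T^j$ be the shift of law $\nu^j$ given by Proposition \ref{strong}. By the
second part of that proposition, outside a single null set, the restriction of
$T^j$ to $[0,t_{n-1}]$ depends on $j$ only through $(j_k)_{k\ge n}$.

\emph{Step 3: an adapted choice of the component.} Apply Proposition
\ref{extract} on each interval $A_{k+1}$, $k\ge1$, and add the resulting
perturbations. The increments in different intervals are independent. We thus
obtain a shift $S=I_W+\sigma$ with $S\mu=\mu$ and $|\sigma|_H\le\eta$, and a
sequence $(\xi_k)$ of independent uniform variables which is independent of $S$.
Each $\xi_k$ is $\calF_{t_k}$-measurable. Let $J_k$ be a function of $\xi_k$
with law $p_k$, let $J=(J_k)$, and define
$$
U(w)=T^{J(w)}(S(w)).
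$$
By independence and (\ref{dec}), $U\mu=\nu$. For $t\in A_n$, the variable $U_t$
is a function of $(S_r)_{r\le t}$ and $(J_k)_{k\ge n}$, so it is
$\calF_t$-measurable. Moreover $U=I_W+u$, where on $A_n$
$$
\dot u=\dot\sigma+(\dot b+\dot\ga^{n,i})\circ U\quad\mbox{on the event }\{J_n=i\}.
$$
Hence $U$ is a shift, and $a=u-b\circ U$ satisfies $|a|_H\le3\eta\le\eps$.

The bound on $K(u)$ follows from (\ref{pyth}). Novikov's criterion gives
$E[\rho(-a)]=1$, so the inequality in (\ref{jac}) is an equality. Therefore
$E[\rho(-u)]=E[1/L\circ U]=\mu(L>0)$.
\end{proof}

We come to the main theorem. Below, $\|\cdot\|_2$ is the norm of $L^2(\mu,H)$.

\begin{theorem}\label{main}
Let $U=I_W+u$ be any shift, let $\nu=U\mu=L\mu$, and let $0<\alpha<1$. The
following properties are equivalent:
\begin{enumerate}
\item $U$ is causally invertible;
\item $U$ has a measurable almost sure left inverse, and $E[\rho(-u)]=\mu(L>0)$;
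\item $E[\rho(-u)^\alpha]=E[L^{1-\alpha}]$;
\item $E[\rho(-u)^\alpha]\ge E[\rho(-\tilde u)^\alpha]$ for every shift
$I_W+\tilde u$ of law $\nu$.
\end{enumerate}
If $K(u)<\infty$, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item $K(u)=H(\nu|\mu)$;
\item there is $\eps>0$ such that $K(u)\le K(\tilde u)$ for every shift
$I_W+\tilde u$ of law $\nu$ with $\|\tilde u-u\|_2<\eps$.
\end{enumerate}
When they hold, the inverse of $U$ is $V=I_W-b$, where $b$ is the drift of $\nu$.
\end{theorem}

If $E[\rho(-u)]=1$, then (F1) gives $\mu(L>0)=1$, and the equivalence of (2) and
(5) is the theorem of \cite{U08}. Criteria (2) and (3) follow quickly from
(\ref{jac}), whereas (4) and (6) rest on the constructions above.

\begin{proof}
Let $a=u-b\circ U$. By Proposition \ref{basic}, (1) means that $a=0$. In that
case $V\circ U=I_W$ $\mu$-a.s., and hence $U\circ V=I_W$ $\nu$-a.s.

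Since $\mu(L>0)=E[1/L\circ U]$, the relations (\ref{jac}) show that
$E[\rho(-u)]=\mu(L>0)$ if and only if $E[\rho(-a)|\calU_1]=1$. A measurable left
inverse exists if and only if $\calU_1=\calF_1$. So (1) implies (2), and (2)
implies $\rho(-a)=1$, which is (1).

For $x>0$ we have $x^\alpha\le1+\alpha(x-1)$, with equality only at $x=1$. By
(\ref{jac}),
\begin{equation}\label{hel}
E[\rho(-u)^\alpha]=E[(L\circ U)^{-\alpha}\rho(-a)^\alpha]
\le E[(L\circ U)^{-\alpha}]=E[L^{1-\alpha}]<\infty,
\end{equation}
with equality if and only if $\rho(-a)=1$. Thus (1) and (3) are equivalent. Now
let $U_n$ be given by Theorem \ref{real} with $\eps=1/n$, and let $u_n,a_n$ be
the associated perturbations. Then $\rho(-a_n)\to1$ in probability, while the
integrable variables $(L\circ U_n)^{-\alpha}$ all have the same law. Hence
$\liminf_nE[\rho(-u_n)^\alpha]\ge E[L^{1-\alpha}]$. Together with (\ref{hel}),
this shows that $E[L^{1-\alpha}]$ is the supremum of $E[\rho(-\tilde u)^\alpha]$
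over the shifts of law $\nu$. So (3) and (4) are equivalent.

Assume from now on that $K(u)<\infty$. By (\ref{pyth}), (1) is equivalent to
(5), and (5) implies (6). It remains to show that (6) fails when
$D=\|a\|_2^2>0$. We do so by replacing $U$, on an event of small probability and
after a short time, by a cheaper continuation.

Choose $t\in(0,1)$ with $\|a_{(0,t]}\|_2^2\le D/2$. Put $A=(t,1]$ and
$L_t=E[L|\calB_t]$. Let $\la$ be the probability whose density with respect to
$\mu$ is $L/L_t$ on $\{L_t>0\}$ and $1$ elsewhere. Then $\la=\mu$ on $\calB_t$
and $\nu=L_t\la$. So the drift $\beta$ of $\la$ vanishes on $[0,t]$. Also
$\beta=b_A$ $\nu$-a.s., because a $\calB_t$-measurable density does not change
the drift after time $t$.

Apply Proposition \ref{mix} to the measure $\la$, with $X=0$ and $r$ small. This
gives $\la=\sum_{j\ge1}2^{-j}\la^j$, where $\la^j\sim\la$ has a delayed drift
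$\beta+\ga^j$, with $\ga^j=\ga^j_A$ and $|\ga^j|_H^2\le D/4$. The shift $T^j$ of
law $\la^j$ given by Proposition \ref{strong} is the identity on $[0,t]$. Put
$$
U^j=I_W+u^j=T^j\circ(I_W+u_{(0,t]}),\qquad j\ge1 .
$$
These shifts coincide with $U$ on $[0,t]$. The law of $I_W+u_{(0,t]}$ is
$L_t\mu$, and $L_t\circ T^j=L_t$. Hence $U^j\mu=L_t\la^j$, and
\begin{equation}\label{dec2}
\sum_{j\ge1}2^{-j}\,U^j\mu=\nu .
\end{equation}
Furthermore
$$
a^j:=u^j-b\circ U^j=a_{(0,t]}+\ga^j\circ U^j,\qquad\|a^j\|_2^2\le3D/4 .
$$
By (\ref{dec2}), $\sum_j2^{-j}\|b\circ U^j\|_2^2=2H(\nu|\mu)<\infty$. It follows
that $C=\sum_j2^{-j}\|u^j-u\|_2^2$ is finite. We also set $U^0=U$, $u^0=u$ and
$a^0=a$.

Let $0<\theta<1$ and $\eta>0$. Take $S=I_W+\sigma$ and $\xi$ from Proposition
\ref{extract} for the interval $(0,t]$. Let $J$ be a function of $\xi$ with
$\mu(J=0)=1-\theta$ and $\mu(J=j)=\theta2^{-j}$ for $j\ge1$. Define
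$\tilde U=I_W+\tilde u$ to be $U^j\circ S$ on $\{J=j\}$. This is a shift,
because $J$ is $\calF_t$-measurable and all the $U^j$ agree on $[0,t]$. Its law
is $\nu$, by (\ref{dec2}) and the independence of $J$ and $S$. On $\{J=j\}$ we
have $\tilde u=\sigma+u^j\circ S$ and
$\tilde a:=\tilde u-b\circ\tilde U=\sigma+a^j\circ S$. Therefore
$$
\|\tilde a\|_2\le\eta+\sqrt{(1-\theta/4)D},\qquad
\|\tilde u-u\|_2\le\eta+\|u\circ S-u\|_2+\sqrt{\theta C}.
$$
For any bounded continuous $\phi:W\to H$, the identity $S\mu=\mu$ gives
$$
\|u\circ S-u\|_2\le2\|u-\phi\|_2+\|\phi\circ S-\phi\|_2 .
$$
Such maps $\phi$ are dense in $L^2(\mu,H)$, and $|\sigma|_H\le\eta$. Hence
$\|u\circ S-u\|_2\to0$ as $\eta\to0$. Given $\eps>0$, choose first $\theta$ and
then $\eta$ so small that $\|\tilde u-u\|_2<\eps$ and $\|\tilde a\|_2^2<D$. By
(\ref{pyth}), $K(\tilde u)<K(u)$. Thus (6) fails.
\end{proof}

We can now list all the pairs formed by the law and the energy of a shift of
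finite energy.

\begin{corollary}
Let $h=H(\nu|\mu)<\infty$. The set of finite energies of the shifts of law $\nu$
is $[h,\infty)$ if $\nu$ is the law of a causally invertible shift, and
$(h,\infty)$ otherwise.
\end{corollary}

\begin{proof}
By (\ref{pyth}) and Theorem \ref{main}, we only have to attain each $e>h$.
Theorem \ref{real} gives a shift $U$ of law $\nu$ with $K(u)<e$. Suppose that
$P=I_W+q$ is a shift with $P\mu=\mu$ and $K(q)=e-K(u)$. By (F3), $q$ is
orthogonal to $u\circ P$ in $L^2(\mu,H)$. So $U\circ P=I_W+q+u\circ P$ has law
$\nu$ and energy $e$.

To construct $P$, take $S$ and $\xi$ from Proposition \ref{extract} for
$(0,1/2]$, with $K(\sigma)<e-K(u)$. For $\tau>1$, let $\zeta$ be a centered
Gaussian function of $\xi$ with variance $\tau-1/2$. Let $P$ be equal to $S$,
except that the increments of its first coordinate after time $1/2$ are those of
the solution of
$$
dx_r=\frac{\zeta-x_r}{\tau-r}\,dr+dW^1_r,\qquad x_{1/2}=0 .
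$$
This is a Brownian bridge whose endpoint $\zeta$ at time $\tau$ has the Brownian
law and is independent of the driving noise. Thus $x$ is a Brownian motion,
independent of the rest of $P$, and $P\mu=\mu$. Since $\zeta-x_r$ has variance
$\tau-r$,
$$
K(q)=K(\sigma)+\half\log\frac{\tau-1/2}{\tau-1},
$$
and a suitable $\tau$ gives the required value.
\end{proof}

\noindent{\bf Remark:}
A causally invertible shift of law $\nu$ is a strong solution of
$dU_t=\dot b_t\circ U\,dt+dW_t$. The second case of the corollary therefore
occurs for the law of the weak solution of Tsirelson's equation \cite{T}. That
law is nevertheless the law of a shift, and the energies of such shifts approach
its entropy without attaining it.

\medskip
\noindent{\bf Remark:}
The condition on $E[\rho(-u)]$ in (2) cannot be omitted, even if $K(u)<\infty$
and $U\mu\sim\mu$. Take $d=1$. For $n\ge1$, let $w_n$ be the increment of the
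path over $A_n=(2^{-n-1},2^{-n}]$, and let $\epsilon_n\in\{0,1\}$ be the parity
of $\lfloor2^{n+1}w_n\rfloor$. On $[0,1/2]$ put $Y=I_W+z$, where
$\dot z=\epsilon_{n+1}$ on $A_n$. The increments $y_n$ of $Y$ satisfy
\begin{equation}\label{par}
\epsilon_n\equiv\epsilon_{n+1}+\lfloor2^{n+1}y_n\rfloor\pmod2 .
\end{equation}
Under $\rho(-z)\mu$, the parity of $\lfloor2^{n+1}y_n\rfloor$ is uniform, by
symmetry, and independent of $\calF_{2^{-n-1}}$. As in Proposition
\ref{extract}, it follows that $\epsilon_1$ is uniform and independent of $Y$
under this measure. So under $\mu$ both values of $\epsilon_1$ have positive
conditional probability given $Y$.

By (\ref{sandwich}), the Wiener space over $[1/2,1]$ carries causally invertible
shifts $T^+$ and $T^-$ whose laws have bounded densities and are equivalent to
the Wiener measure conditioned on a positive, respectively negative, total
increment. By Proposition \ref{basic} their energies are finite. Let $U=Y$ on
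$[0,1/2]$, and transform the later increments by $T^+$ if $\epsilon_1=0$ and by
$T^-$ if $\epsilon_1=1$. Then $K(u)<\infty$ and $U\mu\sim\mu$. The sign of
$U_1-U_{1/2}$ reveals $\epsilon_1$, and (\ref{par}) then gives every
$\epsilon_n$. The whole path is thus recovered from $U$, so $U$ is almost surely
invertible. However, $\epsilon_1$ is not $\calU_{1/2}$-measurable. Hence $U$ is
not causally invertible, and $K(u)>H(U\mu|\mu)$. In particular the entropy
criterion of \cite[Section 3]{U14}, which is stated for measurable left
inverses, holds only if the inverse is required to be adapted.

\begin{thebibliography}{99}
\small
\bibitem{BD} M. Bou\'e and P. Dupuis: A variational representation for certain
functionals of Brownian motion. Ann. Probab. 26 (1998).

\bibitem{FUZ} D. Feyel, A. S. \"Ust\"unel and M. Zakai: The realization of
positive random variables via absolutely continuous transformations of measure
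on Wiener space. Probab. Surveys 3 (2006); arXiv:math/0511545.

\bibitem{F85} H. F\"ollmer: An entropy approach to the time reversal of
diffusion processes. Lecture Notes in Control and Inform. Sci. 69, Springer,
1985.

\bibitem{L12} R. Lassalle: Invertibility of adapted perturbations of the
identity on abstract Wiener space. J. Funct. Anal. 262 (2012).

\bibitem{L18} R. Lassalle: Causal transport plans and their Monge--Kantorovich
problems. Stoch. Anal. Appl. 36 (2018); arXiv:1303.6925.

\bibitem{Leh} J. Lehec: Representation formula for the entropy and functional
inequalities. Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013);
arXiv:1006.3028.

\bibitem{LS} R. S. Liptser and A. N. Shiryaev: Statistics of Random Processes I.
Second edition, Springer, 2001.

\bibitem{PS} V. Prokaj and W. Schachermayer: Hiding a constant drift---a strong
solution. Illinois J. Math. 54 (2010), 1463--1480.

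\bibitem{RY} D. Revuz and M. Yor: Continuous Martingales and Brownian Motion.
Third edition, Springer, 1999.

\bibitem{T} B. S. Tsirelson: An example of a stochastic differential equation
having no strong solution. Theory Probab. Appl. 20 (1975).

\bibitem{U08} A. S. \"Ust\"unel: A necessary and sufficient condition for
invertibility of adapted perturbations of identity on Wiener space. C. R. Acad.
Sci. Paris, Ser. I 346 (2008), 897--900.

\bibitem{U09} A. S. \"Ust\"unel: Entropy, invertibility and variational calculus
of adapted shifts on Wiener space. J. Funct. Anal. 257 (2009), 3655--3689.

\bibitem{U14} A. S. \"Ust\"unel: Variational calculation of Laplace transforms
via entropy on Wiener space and some applications. arXiv:1402.6576 (2014).

\bibitem{UZ} A. S. \"Ust\"unel and M. Zakai: Transformation of Measure on Wiener
Space. Springer, 2000.
\end{thebibliography}

\end{document}
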